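# Global Threshold of Synchronization in Finite Complex Networks of Noisy Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noisy phase oscillators with random natural frequencies on a fixed finite network. The known formulas for the critical coupling strength mark the linear instability of incoherence in an infinite mean-field system. They leave open whether large perturbations or long waiting times produce synchronization at weaker coupling. We prove that they do not. Below the threshold, and from any initial condition, the mean square order parameter decays exponentially to at most a constant over the mean degree. The constant and the rate depend neither on the network nor on its size. This holds on every undirected network for Gaussian or Lorentzian frequencies, and for every symmetric unimodal distribution if the negative eigenvalues of the network are small. The proof rests on a bound of the fully nonlinear response of an oscillator population by its linear susceptibility. The threshold is sharp for all dense networks and for nearly regular networks of diverging degree. In particular, the formula of Sonnenschein and Schimansky-Geier for dense small-world networks is exact in the limit of large size.

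## I. Introduction

Populations of neurons, cardiac cells and coupled lasers can settle on a common rhythm although their members differ from each other and are exposed to noise [1]. Following Winfree (1967) and Kuramoto (1984), each member is described by a phase, and one asks how strong the coupling has to be [2,3]. For all-to-all coupling with noise, the critical strength was found by Sakaguchi (1988) and by Strogatz and Mirollo (1991) [4,5].

Sonnenschein and Schimansky-Geier [6] carried this calculation over to complex networks. Like Ichinomiya [7], they replace the network by a weighted complete one with the same degrees. They then linearize the resulting Fokker-Planck equation (FPE) and obtain the product of a topology functional $N\langle k\rangle/\langle k^2\rangle$ and a diversity functional. For general networks, $\langle k^2\rangle/\langle k\rangle$ has to be replaced by the largest eigenvalue of the adjacency matrix. This was argued in [8], and it was derived for continuum limits without noise in [9] and for identical noisy oscillators in [10].

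These stability analyses concern small perturbations of an infinite system. Global or long-time results exist mainly for identical oscillators, which possess a free energy. They cover all-to-all coupling [11,12], graphs close to the complete one [13], and general couplings under a spectral condition [14]. Distributed frequencies destroy this structure. Dietert [15] proved global stability of incoherence for the infinite noiseless all-to-all model, up to a coupling that equals the critical one if the frequency distribution has a nonnegative Fourier transform. Finite all-to-all systems with weak disorder were followed near the synchronized state in [16]. The entropy bounds of [17] for general networks are uniform in time if the noise is strong enough.

Here we treat the network, the noise and the distributed frequencies together, at finite size and for all times and initial conditions. We show that the fluctuations stay of the same order as for uncoupled oscillators throughout the range below the linear threshold. To our knowledge this is new even for all-to-all coupling. So is the global stability of incoherence in the nonlinear FPE for all symmetric unimodal distributions, which we obtain on the way.

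Section II sets up the model, and section III explains how we compare it with independent oscillators. In section IV we bound the nonlinear response, and in section V we derive the threshold. The result is applied to dense small-world networks in section VI and to other networks in section VII. Section VIII concludes.

## II. Formulation of the Model

We consider the model of Ref. [6],

$$\dot\phi_i=\omega_i+\frac{\varkappa}{N}\sum_{j=1}^N A_{ij}\sin(\phi_j-\phi_i)+\xi_i(t),\qquad i=1,\dots,N, \tag{1}$$

with $\varkappa>0$. The $\xi_i$ are Gaussian white noises with correlation $2D\delta_{ij}\delta(t-t')$ and $D>0$. The frequencies are drawn independently from a symmetric probability distribution $g$, which needs neither a density nor moments. The initial phases may depend in any way on the network and the frequencies, but not on the noise.

The adjacency matrix $A$ is fixed, symmetric and nonzero, with entries $0$ or $1$ and zero diagonal. Its largest eigenvalue is $\Lambda$ and its smallest is $-\Lambda_-$. By the Perron-Frobenius theorem, $\Lambda_-\le\Lambda$. We write $\langle\cdot\rangle$ for averages over nodes and $\mathbb E$ for the average over noise, frequencies and initial phases. The degrees $k_i=\sum_jA_{ij}$ satisfy $\langle k\rangle^2\le\langle k^2\rangle\le\Lambda^2$.

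We introduce the local fields

$$h=Wz,\qquad W=\frac{\varkappa}{N}A,\qquad z_j=e^{i\phi_j}, \tag{2}$$

so that the coupling term in Eq. (1) is $F_i=\operatorname{Im}(h_ie^{-i\phi_i})$. The extreme eigenvalues of $W$ are $w_+=\varkappa\Lambda/N$ and $-w_-=-\varkappa\Lambda_-/N$.

Synchronization is measured by

$$r=\frac{|\sum_jk_jz_j|}{\sum_jk_j},\qquad R^2=\frac{\sum_i|\sum_jA_{ij}z_j|^2}{\sum_ik_i^2}. \tag{3}$$

The first quantity is the order parameter of Ref. [6]. The second also detects order that is only local. The two coincide on the weighted complete network of Ref. [6].

We use the Euclidean norm for vectors, and the operator norm $\|B\|$ and the Frobenius norm $\|B\|_F$ for matrices. For functions of time, $\|x\|_T^2=\int_0^T\|x(t)\|^2dt$. Our aim is to compare

$$S(t)=\mathbb E\|h(t)\|^2\qquad\text{with}\qquad S_0=\|W\|_F^2=w_+^2\frac{N\langle k\rangle}{\Lambda^2}, \tag{4}$$

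which is the value of $S$ for independent uniform phases.

The frequencies enter through the linear susceptibility

$$\chi(s)=\frac12\int\frac{g(d\omega)}{s+D-i\omega},\qquad\operatorname{Re}s\ge0. \tag{5}$$

The diversity functional of Ref. [6] is

$$f_{\rm div}=\frac1{\chi(0)}=2\left[\int\frac{D\,g(d\omega)}{D^2+\omega^2}\right]^{-1}. \tag{6}$$

## III. Comparison Technique

Instead of assuming that the oscillators decouple, we bound the error of decoupling by a relative entropy, as is common in the theory of mean-field limits [18]. For probability laws $P$ and $Q$ let $\mathcal K(P|Q)=\mathbb E_P\ln(dP/dQ)$. Jensen's inequality gives, for every bounded observable $\Phi$,

$$\mathbb E_P\Phi\le\mathcal K(P|Q)+\ln\mathbb E_Qe^\Phi. \tag{7}$$

Suppose that under $Q$, possibly after conditioning on further variables, the complex variables $X_1,\dots,X_N$ are independent and obey

$$\mathbb E_Q\,e^{\operatorname{Re}(\bar\zeta X_j)}\le e^{\sigma^2|\zeta|^2/2}\qquad\text{for all }\zeta\in\mathbb C. \tag{8}$$

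By Hoeffding's lemma, Eq. (8) holds if $X_j$ has mean zero and lies in some disc of radius $\sigma$.

Let $B$ be a real matrix with $\|B\|\le\beta$. We use a standard Gaussian linearization [19]. If $G$ has independent standard normal real and imaginary parts, then $e^{\theta\|x\|^2}=\mathbb E_G\exp[\sqrt{2\theta}\operatorname{Re}(G^\dagger x)]$. With $\theta=1/(4\sigma^2\beta^2)$, Eq. (8) yields

$$\mathbb E_Qe^{\theta\|BX\|^2}\le\mathbb E_Ge^{\theta\sigma^2\|B^{\mathsf T}G\|^2}=\det\left(1-\frac{BB^{\mathsf T}}{2\beta^2}\right)^{-1}\le e^{\|B\|_F^2/\beta^2}. \tag{9}$$

The last step uses $-\ln(1-x)\le2x$ for $0\le x\le1/2$. Together with Eq. (7) we obtain, for every law $P$,

$$\mathbb E_P\|BX\|^2\le4\sigma^2\left[\beta^2\mathcal K(P|Q)+\|B\|_F^2\right]. \tag{10}$$

We call *incoherent law* the law with independent frequencies and independent uniform phases. Let $H(t)$ be the relative entropy of the law of $(\boldsymbol\omega,\boldsymbol\phi(t))$ with respect to it. Equation (10) with $X=z$ and $\sigma=1$ gives

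$$\mathbb ER^2\le\frac{4(\Lambda^2H+N\langle k\rangle)}{N\langle k^2\rangle},\qquad\mathbb Er^2\le\frac{4\langle k^2\rangle}{N\langle k\rangle^2}(H+1). \tag{11}$$

It is therefore enough to control $H$.

For fixed frequencies and $t>0$, the phases have a smooth positive density $\mathcal P$ relative to the uniform law. Let $I=\int\|\nabla\mathcal P\|^2/\mathcal P$. The $N$-oscillator FPE gives

$$\frac d{dt}\int\mathcal P\ln\mathcal P=-DI+\int F\cdot\nabla\mathcal P\le-\frac D2I+\frac1{2D}\int\|h\|^2\mathcal P,$$

since the frequency terms integrate to zero. The logarithmic Sobolev inequality on the torus states that $\int\mathcal P\ln\mathcal P\le I/2$ [20]. After averaging over the frequencies,

$$\dot H\le-DH+\frac{S}{2D}. \tag{12}$$

We also need Girsanov's formula. If two systems have the same initial law and noise intensity, and their drifts differ by a bounded vector $\delta F$, then their path laws on $[0,T]$ have relative entropy $\mathbb E\|\delta F\|_T^2/(4D)$.

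## IV. Nonlinear Response from the Fokker-Planck Equation

Consider one oscillator in a prescribed complex field $u(t)$, bounded and piecewise continuous but of any size:

$$\dot\phi=\omega+\operatorname{Im}\left(u(t)e^{-i\phi}\right)+\xi(t). \tag{13}$$

In terms of the moments $c_l=\mathbb Ee^{il\phi}$, its FPE reads

$$\frac{\dot c_l}{l}=(i\omega-Dl)c_l+\frac12\left(uc_{l-1}-\bar uc_{l+1}\right),\qquad l\ge1,\quad c_0=1. \tag{14}$$

The moments decay faster than any power of $l$ for $t>0$, and also down to $t=0$ if the initial phase is uniform. This justifies the summations below.

For sequences $x=(x_l(t))_{l\ge1}$, with the convention $x_0=0$, we define

$$(\mathcal Mx)_l=\frac{\dot x_l}l+D(l-1)x_l-\frac12\left(ux_{l-1}-\bar ux_{l+1}\right).$$

Equation (14) becomes

$$(\mathcal M+D-i\omega)c=\tfrac12\mathbf u,\qquad\mathbf u=(u,0,0,\dots). \tag{15}$$

The operator $\mathcal M$ contains the whole nonlinearity in $u$, but it does not depend on $\omega$. Its field term is skew-Hermitian, an observation we take from Dietert [15]. Hence

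$$\operatorname{Re}\sum_l\bar x_l(\mathcal Mx)_l=\frac12\frac d{dt}\sum_l\frac{|x_l|^2}l+D\sum_l(l-1)|x_l|^2. \tag{16}$$

A first consequence is that the initial phase is forgotten at a speed independent of the field. Let $x$ be the difference of two solutions of Eq. (14) with the same $u$ and $\omega$, and let $E=\sum_l|x_l|^2/l$. Equations (15) and (16) give $\dot E=-2D\sum_ll|x_l|^2$. Since $|x_l|\le2$, the Cauchy-Schwarz inequality gives

$$E^2\le4\Big(\sum_ll^{-3}\Big)\sum_ll|x_l|^2\le5\sum_ll|x_l|^2.$$

Thus $\dot E\le-2DE^2/5$ and also $\dot E\le-2DE$. Whatever the two initial conditions are,

$$|x_1(t)|^2\le\frac5{2Dt}\quad(t>0),\qquad|x_1(t)|^2\le\frac{5}{2D}e^{-2D(t-1)}\quad(t\ge1). \tag{17}$$

Now let $c(t|\omega)$ be the solution with uniform initial phase, so that $c_l(0|\omega)=0$ for $l\ge1$. The response of the population is

$$m[u](t)=\int c_1(t|\omega)\,g(d\omega).$$

We fix $u$ and $T$ and work in the Hilbert space of sequences with norm $\|\cdot\|_T$. Let $x$ be a finite linear combination of the solutions $c(\cdot|\omega)$. Since $x(0)=0$, the time integral of Eq. (16) is nonnegative, which means $\|(\mathcal M-1)x\|_T\le\|(\mathcal M+1)x\|_T$. Therefore

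$$V:(\mathcal M+1)x\mapsto(\mathcal M-1)x$$

is a well-defined linear contraction on a subspace. We extend it by continuity to the closure and by zero to the orthogonal complement.

For $y=(\mathcal M+1)c(\cdot|\omega)$ we have $c=(1-V)y/2$ and $\mathcal Mc=(1+V)y/2$. Equation (15) turns into

$$[1+V+(D-i\omega)(1-V)]\,y=\mathbf u.$$

The operator in brackets is invertible because $|1-D+i\omega|<|1+D-i\omega|$. We arrive at

$$c(\cdot|\omega)=\varphi_\omega(V)\mathbf u,\qquad\varphi_\omega(\zeta)=\frac1{2[s(\zeta)+D-i\omega]},\qquad s(\zeta)=\frac{1+\zeta}{1-\zeta}. \tag{18}$$

The nonlinear response thus has the form of the linear one, with the Laplace variable replaced by an operator common to all frequencies.

Von Neumann's inequality [21] states that $\|\varphi(V)\|\le\max_{|\zeta|=1}|\varphi(\zeta)|$ for every Hilbert space contraction $V$ and every $\varphi$ that is analytic in the open unit disc and continuous on its closure. The $\varphi_\omega$ are such functions, with $|\varphi_\omega|\le1/(2D)$ and $|\varphi_\omega-\varphi_{\omega'}|\le|\omega-\omega'|/(2D^2)$. We may therefore average Eq. (18) over $g$. It follows that $m[u]$ is the first component of $\varphi(V)\mathbf u$, where $\varphi(\zeta)=\chi(s(\zeta))$ and $\varphi(1)=0$.

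The map $s$ sends the unit circle to the imaginary axis. Suppose that the curve $\chi(i\Omega)$ lies in the disc with diameter $[-a_-,a_+]$, where $a_\pm>0$:

$$|\chi(i\Omega)-q|\le\varrho\quad\text{for all }\Omega\in\mathbb R,\qquad q=\frac{a_+-a_-}2,\quad\varrho=\frac{a_++a_-}2. \tag{19}$$

Applying von Neumann's inequality to $\varphi-q$, we find

$$\|m[u]-qu\|_T\le\varrho\|u\|_T\qquad\text{for all }u\text{ and }T. \tag{20}$$

In words, a disc that confines the linear response also confines the response to fields of any amplitude and time dependence.

## V. The Critical Coupling Strength

### A. Estimate on a Finite Time Window

We assume Eq. (19) and, for some $0<\varepsilon<1/2$,

$$a_+w_+\le1-\varepsilon,\qquad a_-w_-\le1-\varepsilon. \tag{21}$$

In particular $\|W\|\le w:=1/a_+$. In subsections A and B, the letter $C$ denotes constants that depend only on $g$, $D$, $a_\pm$, $\varepsilon$ and the auxiliary parameters $T$ and $\eta$.

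Let $u$ now be a vector of $N$ prescribed fields, with $m[u]$ taken componentwise. We argue as in the circle criterion of feedback theory [22]. By Eq. (21), every eigenvalue $\lambda$ of $W$ satisfies $1-q\lambda\ge\varrho|\lambda|+\varepsilon$. Hence $1-qW\ge\varepsilon$ and $\varrho\|(1-qW)^{-1}W\|\le\varrho w/(\varrho w+\varepsilon)$. The identity

$$u-Wm[u]=(1-qW)\left[u-(1-qW)^{-1}W(m[u]-qu)\right]$$

and Eq. (20) then give

$$\|u-Wm[u]\|_T\ge\gamma\|u\|_T,\qquad\gamma=\frac{\varepsilon^2}{\varrho w+\varepsilon}\le1. \tag{22}$$

So a field that is nearly self-consistent must be small.

The true field $h$ is not prescribed, since it depends on the noises and on the frequencies. We deal with this by approximating it with a field that carries little information about them. Take a window of length $T$ that starts at a time with finite $H$. Shift it to $[0,T]$ and put $J=\int_0^TS\,dt$.

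In appendix A we construct, for any $\eta>0$, a label $Y$ with finitely many values and a piecewise constant field $u^y$ for each value $y$. The label is a function of the trajectory, and $u(t):=u^Y(t)$ depends only on the trajectory up to time $t$. The error $\Delta=\mathbb E\|h-u\|_T^2$ and the Shannon entropy $\Sigma$ of $Y$ satisfy

$$\Delta+\Sigma\le\eta\left(H(0)+\frac J{4D}\right)+CS_0. \tag{23}$$

Let $m_j'(t)$ be the mean of $e^{i\phi(t)}$ for Eq. (13) with field $u^y_j$, frequency $\omega_j$ and initial phase $\phi_j(0)$. Let $m_j''(t)$ be the same with a uniform initial phase. At $y=Y$ we decompose

$$z_j-m[u_j]=(z_j-m_j')+(m_j'-m_j'')+(m_j''-m[u_j]). \tag{24}$$

We apply Eq. (10) with $B=W$ to each bracket at each time. The true law $P$ now includes the label. In each of the three reference laws $Q$, the label keeps its distribution $P_Y$ but is drawn independently of the frequencies and initial phases.

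*Noise.* For the first bracket, $(\boldsymbol\omega,\boldsymbol\phi(0))$ has its true law under $Q$, and the phases then follow Eq. (13) with the fields $u_j^y$ and independent noises. Given the label and the initial data, the brackets are independent and centered, and Eq. (8) holds with $\sigma=1$.

On the event $Y=y$, the quantity $\ln(dP/dQ)$ equals $-\ln P_Y(y)$ plus the Girsanov exponent for the drift difference $\operatorname{Im}[(h_j-u_j^y)e^{-i\phi_j}]$. On that event $u^y$ agrees with the nonanticipating process $u$ at all times, so the corresponding Itô integrals agree as well. The Itô integral formed with $u$ has mean zero. Hence $\mathcal K(P|Q)\le\Sigma+\Delta/(4D)$.

*Initial phases.* The second bracket depends only on $(y,\boldsymbol\omega,\boldsymbol\phi(0))$. Under $Q$ we give $(\boldsymbol\omega,\boldsymbol\phi(0))$ the incoherent law. Given $y$ and $\boldsymbol\omega$, the brackets are independent and centered. By Eq. (17) we can take $\sigma^2=\min\{1,5/(2Dt)\}$. The relative entropy is $H(0)$ plus the mutual information between $Y$ and the initial data, so it is at most $H(0)+\Sigma$.

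*Frequencies.* The third bracket depends only on $(y,\boldsymbol\omega)$, and $Q$ is the product of their laws. Given $y$, the brackets are independent and centered, with $\sigma=1$. The relative entropy is a mutual information and is at most $\Sigma$.

We add the three bounds and integrate over time. With $\ell(T)=\int_0^T\min\{1,5/(2Dt)\}\,dt\le T$, this yields

$$\mathcal E:=\mathbb E\|W(z-m[u])\|_T^2\le12w^2\ell(T)H(0)+36T(w^2\Sigma+S_0)+\frac{3Tw^2}{D}\Delta. \tag{25}$$

Equation (22) holds for every realization of $u$. Since $u-Wm[u]=(u-h)+W(z-m[u])$, it implies

$$\gamma\|h\|_T\le2\|h-u\|_T+\|W(z-m[u])\|_T,$$

and hence $\gamma^2J\le8\Delta+2\mathcal E$. We insert Eqs. (25) and (23), and choose $\eta$ such that

$$\eta\left(8+72Tw^2+6Tw^2/D\right)\le\min\{w^2\ell(T),\,2D\gamma^2\}.$$

Then $\gamma^2J\le25w^2\ell(T)H(0)+\gamma^2J/2+CS_0$. As $J$ is finite,

$$J\le\frac{50w^2}{\gamma^2}\,\ell(T)H(0)+CS_0. \tag{26}$$

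The coefficient of $H(0)$ grows only logarithmically with $T$.

### B. Extension to All Times

We first note that $H(1)\le CN$ for every initial condition. For fixed frequencies and initial phases, the law at time $1$ has relative entropy at most $w^2N/(4D)$ with respect to that of the uncoupled system. The latter has a density of at most $(\sum_{l\in\mathbb Z}e^{-Dl^2})^N$. Convexity of the entropy extends the bound to random initial phases.

Let $L=1+25w^2\ell(T)/(D\gamma^2)$. Integrating Eq. (12) and using Eq. (26), we get for $1\le t_0\le t\le t_0+T$

$$H(t)+D\int_{t_0}^tH(t')\,dt'\le LH(t_0)+CS_0. \tag{27}$$

The same bound for a window starting at $t'\in[t_0,t_0+T]$ gives $H(t_0+T)\le LH(t')+CS_0$. We average this over $t'$ and use Eq. (27) once more:

$$H(t_0+T)\le\frac{L^2}{DT}H(t_0)+CS_0.$$

Because $L=O(\ln T)$, we can fix $T$ such that $L^2/(DT)\le1/2$. We iterate, and use Eq. (27) between the steps. With $\mu=(\ln2)/T$,

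$$H(t)\le C\left(S_0+Ne^{-\mu t}\right),\qquad t\ge1. \tag{28}$$

It remains to choose the disc. We define

$$\varkappa_c=\frac N\Lambda\,f_{\rm div} \tag{29}$$

and distinguish two cases.

- **Case (i).** The Fourier transform $\hat g(t)=\int e^{i\omega t}g(d\omega)$ is nonnegative, and the network is arbitrary. Examples are Gaussian, Lorentzian and identical frequencies.
- **Case (ii).** The distribution $g$ is unimodal, and $\Lambda_-\le\varepsilon(2D/f_{\rm div})^2\Lambda$. This includes uniform frequencies.

Appendix C shows that in both cases Eqs. (19) and (21) hold whenever $\varkappa\le(1-2\varepsilon)\varkappa_c$, with $a_\pm$ determined by $g$, $D$ and $\varepsilon$. We insert Eq. (28) into Eq. (11) and use $\langle k^2\rangle\le\min\{\Lambda^2,N\langle k\rangle\}$. This proves our main result.

*In cases (i) and (ii) there are constants $C,\mu>0$, depending only on $g$, $D$ and $\varepsilon$, such that for every $\varkappa\le(1-2\varepsilon)\varkappa_c$, every initial condition and every $t\ge1$,*

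$$\boxed{\;\mathbb Er^2(t)\le C\left[\frac1{\langle k\rangle}+\frac{\langle k^2\rangle}{\langle k\rangle^2}e^{-\mu t}\right],\qquad\mathbb ER^2(t)\le C\left[\frac{\langle k\rangle}{\langle k^2\rangle}+\frac{\Lambda^2}{\langle k^2\rangle}e^{-\mu t}\right].\;} \tag{30}$$

For fixed frequencies, Eq. (1) is a nondegenerate diffusion on a torus and has a unique stationary state. In that state Eq. (30) holds without the exponential terms. Uncoupled oscillators have $\mathbb ER^2=\langle k\rangle/\langle k^2\rangle$ exactly, so subcritical coupling raises this level by at most a constant factor.

### C. Sharpness of the Threshold

We now fix a ratio $\varkappa/\varkappa_c>1$ and take a sequence of networks with $\langle k\rangle\to\infty$. We call the sequence *delocalized* if $k_{\max}=O(\Lambda)$ and there are vectors $v$ with

$$0\le v_i\le1,\qquad\liminf\|v\|^2/N>0,\qquad Av\ge(1-o(1))\Lambda v\ \text{ componentwise}.$$

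Nearly regular networks, with $k_{\max}/k_{\min}\to1$, qualify with $v_i=1$. Dense networks, with $\langle k\rangle$ of order $N$, qualify with the rescaled Perron vector. Indeed, by the Cauchy-Schwarz inequality the unit Perron vector has entries of at most $\sqrt N/\Lambda$.

We follow the self-consistency argument of [4] and the standard coupling to independent oscillators (cf. [23]). Let $\Psi(x)$ be the frequency average of the stationary moment $c_1$ in a constant field $x\ge0$. It is continuous, at most $1$, and real because $g$ is symmetric. The stationary form of Eq. (14) gives

$$\frac x2\operatorname{Re}c_1=D\sum_{l\ge1}l|c_l|^2,\qquad c_1=\frac{x(1-c_2)}{2(D-i\omega)}.$$

Thus $\Psi(x)>0$ for $x>0$. Moreover $|c_2|^2\le x/(4D)$, so that $\Psi(x)=\chi(0)x+o(x)$.

Fix $w'$ with $1/\chi(0)<w'<w_+$, and let $M$ bound the row sums of $W$ along the sequence. There is an $x_0\in(0,M]$ with $w'\Psi(x)\ge\min\{x,x_0\}$ on $[0,M]$. Once $Wv\ge w'v$, the map $x\mapsto W\Psi(x)$ sends the box $x_0v_i\le x_i\le M$ into itself. By Brouwer's theorem it has a fixed point $x^*$, and $\|x^*\|\ge x_0\|v\|$.

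Let $\psi_i$ be independent stationary solutions of Eq. (13) in the fields $x_i^*$. We start Eq. (1) from $\boldsymbol\psi(0)$, with the same frequencies and noises. By independence, $\mathbb E\|We^{i\boldsymbol\psi}-x^*\|^2\le S_0$. With $d(t)=(\mathbb E\|\boldsymbol\phi-\boldsymbol\psi\|^2)^{1/2}$, subtracting the two equations gives

$$\left(\mathbb E\|h-x^*\|^2\right)^{1/2}\le Md+\sqrt{S_0},\qquad d(t)\le\int_0^t\left(2Md+\sqrt{S_0}\right)dt'.$$

Gronwall's lemma yields $\sqrt{S(t)}\ge x_0\|v\|-e^{2Mt}\sqrt{S_0}$. We have $S_0\le w_+^2N/\langle k\rangle$ and $\mathbb ER^2\ge S/(M^2N)$. Hence there is a $b>0$ such that, for this initial condition and all large $N$,

$$\mathbb ER^2(t)\ge b\qquad\text{for }0\le t\le b\ln\langle k\rangle. \tag{31}$$

Below $\varkappa_c$, Eq. (30) rules out this behavior, since $\Lambda^2/\langle k^2\rangle$ is bounded on delocalized networks. In cases (i) and (ii), Eq. (29) is therefore the exact onset of persistent order on such networks. It keeps the product form of Ref. [6], with the topology functional $N/\Lambda$.

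## VI. Application to Dense Small-World Networks

### A. The Topology Function

In the model of Ref. [6], each node of a ring is linked to its $K=\lfloor\alpha(N-1)/2\rfloor$ nearest neighbors on either side. Every other pair is linked independently with probability $p$. We keep $\alpha$ and $p$ fixed and not both zero.

By Hoeffding's inequality, with probability at least $1-2/N$ all degrees lie within $\sqrt{N\ln N}$ of $2K+(N-1-2K)p$. Since $k_{\min}\le\Lambda\le k_{\max}$,

$$\varkappa_c=\frac{f_{\rm div}}{\alpha+p-\alpha p}\left[1+O\left(\sqrt{\frac{\ln N}N}\right)\right]. \tag{32}$$

The leading term is the expression that Ref. [6] obtained as an approximation. The frequencies used there are Gaussian, so case (i) applies. The expression is thus asymptotically exact for the original network, for all $\alpha$, $p$, noise intensities and frequency spreads.

### B. Comparison with Finite-Size Scaling

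On dense networks the threshold also shows in the stationary state, where $t\to\infty$ is taken first. Equation (30) and appendix B give, at fixed $\varkappa/\varkappa_c$ and for large $N$,

$$\mathbb ER^2\le\frac CN\quad(\varkappa<\varkappa_c),\qquad\mathbb ER^2\ge\frac b{\sqrt N}\quad(\varkappa>\varkappa_c), \tag{33}$$

with $b>0$. The susceptibility $N\,\mathbb ER^2$ is therefore bounded below $\varkappa_c$ and diverges above it.

Reference [6] locates the transition at the crossing of the curves $N^{1/4}\,\mathbb E|N^{-1}\sum_jz_j|$ for different sizes. For small $\alpha$ or $p$, the reported crossings lie somewhat below the theoretical value, which was ascribed to the replacement of the network. By Eqs. (10) and (28), the stationary value of this quantity is at most

$$2N^{-1/4}\sqrt{H+1}=O(N^{-1/4})$$

at any fixed ratio $\varkappa/\varkappa_c<1$. No crossing at a nonzero height can therefore remain below $\varkappa_c$ as $N\to\infty$.

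## VII. Beyond Dense Networks

Equation (30) requires no denseness. On regular networks of degree $k$, the onset of local order in case (i) is $\varkappa_c=Nf_{\rm div}/k$, however slowly $k$ diverges.

Next consider uncorrelated random networks, in which distinct nodes are linked independently with probability $d_id_j/\sum_ld_l\le1$. The weights $d_i$ play the role of prescribed degrees. Up to a diagonal matrix of norm at most one, the mean adjacency matrix has rank one and the eigenvalue $\tilde d=\langle d^2\rangle/\langle d\rangle$.

We use a theorem of Chung and Radcliffe [24] for graphs with independent edges. If the largest expected degree $d_*$ exceeds $\frac49\ln(2N/\delta)$, then with probability at least $1-\delta$ the ordered eigenvalues of $A$ and of its mean differ by at most $\sqrt{4d_*\ln(2N/\delta)}$. So if $\tilde d^{\,2}\gg d_{\max}\ln N$, then $\Lambda/\tilde d\to1$ and $\Lambda_-/\Lambda\to0$ in probability. Case (ii) applies, and Eq. (30) holds for every symmetric unimodal $g$, with

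$$\varkappa_c=(1+o(1))\,N\frac{\langle d\rangle}{\langle d^2\rangle}\,f_{\rm div}. \tag{34}$$

This is the general product formula of Ref. [6]. If in addition $d_{\max}=O(d_{\min})$, Chernoff's bound shows that the networks are delocalized with $v_i=d_i/d_{\max}$, so the threshold is sharp.

Finally, we consider the nonlinear FPE of Ref. [6] itself, with $\langle k^2\rangle<\infty$ and symmetric unimodal $g$. There, an oscillator of degree $k$ feels the field $u_k=\varkappa kZ/N$, where $Z=re^{i\Theta}$ is the degree-weighted mean of $e^{i\phi}$. By Eq. (17), for any initial condition,

$$Z=\frac{\langle k\,m[u_k]\rangle}{\langle k\rangle}+Z_0,\qquad\|Z_0\|_T\le C_D,$$

where $C_D$ depends only on $D$. We multiply by $\bar Z$, integrate over time and use Eq. (C2):

$$\|Z\|_T^2\le\frac{\varkappa\langle k^2\rangle}{N\langle k\rangle f_{\rm div}}\|Z\|_T^2+C_D\|Z\|_T. \tag{35}$$

Below the threshold of Ref. [6], every solution thus satisfies $\int_0^\infty r^2dt<\infty$. No stationary or oscillating state with nonzero mean field coexists with incoherence there.

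## VIII. Conclusion

We have shown that the nonlinear response of a population of noisy phase oscillators obeys the same disc bounds as its linear response. An entropy comparison carried this fact over to finite networks. As a result, the linear threshold is a global one. Below it, every initial condition relaxes to fluctuations of the order found without coupling. Above it, delocalized networks sustain macroscopic order for times that diverge with the mean degree.

Several questions remain open. Above the threshold we have proved that the stationary susceptibility of dense networks diverges, but not that the stationary order parameter is of order one. For distributions such as the uniform one on networks with large negative eigenvalues, Eq. (21) is sufficient but may fall short of $\varkappa_c$. Our constants are not optimized and are not uniform as $D\to0$ or $\varkappa\to\varkappa_c$. For bounded degrees, Eq. (30) remains true but does not locate a transition.

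## Appendix A: The Coarse-Grained Field

Here we prove Eq. (23). The idea of retaining only the few large eigenvalues of a coupling matrix with small Frobenius norm is known from equilibrium spin systems [25].

Let $Q_0$ be the law of uncoupled oscillators started from the incoherent law. By Girsanov's formula, the true law on $[0,T]$ satisfies

$$\mathcal K(P|Q_0)\le\mathcal H:=H(0)+\frac J{4D}.$$

For $0<\delta\le1$ we split $W=W_1+W_2$, where $W_1$ is the spectral part with eigenvalues of modulus above $\delta$. Then $\|W_2\|\le\delta$, and $W_1$ has rank $n\le S_0/\delta^2$.

We divide the window into equal steps of length $\tau$, starting at the times $t_a=a\tau$. At each $t_a$ we expand $W_1z(t_a)$ in an orthonormal basis of the range of $W_1$ and round the $2n$ real coordinates toward zero. This gives $Y_a\in\mathbb Z^{2n}$ with $\|Y_a\|\le\|h(t_a)\|\le w\sqrt N$. The label is $Y=(Y_a)_a$, and $u(t)$ is the rounded vector for $t_a\le t<t_a+\tau$. On this interval,

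$$h(t)-u(t)=W[z(t)-z(t_a)]+W_2z(t_a)+[W_1z(t_a)-u(t)]. \tag{A1}$$

The last term has squared norm at most $2n$. By Eq. (10), the middle term has mean square at most $4(\delta^2\mathcal H+S_0)$.

Under $Q_0$, the increments $X_j=z_j(t)-z_j(t_a)$ are independent, symmetric and bounded by $2$. Their mean square is $2-2e^{-D(t-t_a)}\hat g(t-t_a)$. Since $\hat g$ is continuous, we can choose $\tau$ so small that this is at most $4e^{-8/\delta^2}$. Then

$$\mathbb E_{Q_0}e^{\operatorname{Re}(\bar\zeta X_j)}\le1+e^{-8/\delta^2}\sum_{l\ge1}\frac{(2|\zeta|)^{2l}}{(2l)!}\le e^{\delta^2|\zeta|^2/2}.$$

The second inequality holds term by term, because $(2l)!\ge(l!)^2$ and $(8/\delta^2)^l/l!\le e^{8/\delta^2}$. So Eq. (10) applies with $\sigma=\delta$ and bounds the mean square of the first term by $4\delta^2(w^2\mathcal H+S_0)$. Altogether,

$$\Delta\le3T\left[4\delta^2(1+w^2)\mathcal H+\left(8+\frac2{\delta^2}\right)S_0\right]. \tag{A2}$$

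To bound $\Sigma$, we compare the law of each $Y_a$ with the distribution proportional to $e^{-\nu\|y\|^2}$ on $\mathbb Z^{2n}$, where $\nu>0$. Relative entropy is nonnegative, Shannon entropy is subadditive, and $S(t_a)\le4(w^2\mathcal H+S_0)$ by Eq. (10). Therefore

$$\Sigma\le\frac T\tau\left[4\nu(w^2\mathcal H+S_0)+\frac{2S_0}{\delta^2}\ln\sum_{j\in\mathbb Z}e^{-\nu j^2}\right]. \tag{A3}$$

We choose first $\delta$, then $\tau$ and then $\nu$, such that the coefficients of $\mathcal H$ in Eqs. (A2) and (A3) are at most $\eta/2$ each. None of these choices depends on the network. This gives Eq. (23).

## Appendix B: Stationary Fluctuations above the Threshold

Let $w_+\chi(0)>1$. On the positive real axis $\chi$ is real and continuous and tends to zero, so $w_+\chi(\lambda)=1$ for some $\lambda>0$. Let $v$ be the unit Perron vector, with largest entry $v_{\max}$. We put

$$U=\sum_jv_j\kappa_jz_j,\qquad\kappa_j=\frac1{\lambda+D-i\omega_j}.$$

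Then $|\kappa_j|\le1/D$ and $\mathbb E\kappa_j=2/w_+$. Itô's formula, together with $\sum_jv_jh_j=w_+\sum_jv_jz_j$, shows that $U$ has the drift $\lambda U+\Gamma$, where

$$\Gamma=\frac12\sum_{i,j}W_{ij}\left[v_i(\kappa_i-\mathbb E\kappa_i)\,z_j-v_i\kappa_iz_i^2\,\bar z_j\right].$$

Its noise has total variance $2D\sum_jv_j^2|\kappa_j|^2$ per unit time.

The function $f=\sqrt{1+|U|^2}$ has gradient of norm at most $1$ and Hessian at least $f^{-3}$. In the stationary state its mean is constant, so

$$\mathbb E|\Gamma|\ge\mathbb E\left[\frac{\lambda|U|^2}f+\frac{D\sum_jv_j^2|\kappa_j|^2}{f^3}\right]\ge\frac13\,\mathbb E\min\{\lambda,D|\kappa_1|^2\}=:b_0>0. \tag{B1}$$

For the second inequality we distinguished $|U|\ge1$ from $|U|<1$ and used the concavity of the minimum.

Apart from the factor $1/2$, each of the two parts of $\Gamma$ has the form $\Xi=\sum_{i\ne j}W_{ij}X_iX_j'$. Under the incoherent law $Q$, the pairs $(X_i,X_i')$ are independent and centered. Equation (8) holds for $X_i$ with $\sigma=v_{\max}/D$, and for $X_i'$ with the constant $1$.

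We use the usual decoupling argument [19]. The sum $\Xi$ is four times the average, over all subsets $\mathcal I$ of the nodes, of the sum restricted to $i\in\mathcal I$ and $j\notin\mathcal I$. We apply Jensen's inequality to this average, Eq. (8) to the nodes in $\mathcal I$, and Eq. (9) to the remaining nodes. This gives

$$\mathbb E_Q\exp\frac{\operatorname{Re}(\zeta\Xi)}{4\sqrt2\,\sigma w_+}\le e^{S_0/w_+^2},\qquad\zeta\in\{\pm1,\pm i\}.$$

Now $|\Xi|\le\sqrt2\max_\zeta\operatorname{Re}(\zeta\Xi)$, and $\ln4\le2S_0/w_+^2$. Equation (7) therefore yields $\mathbb E|\Xi|\le8\sigma w_+(H+3S_0/w_+^2)$. In the stationary state $H\le S/(2D^2)$ by Eq. (12). With Eq. (B1),

$$\frac S{2D^2}+\frac{3S_0}{w_+^2}\ge\frac{Db_0}{8w_+v_{\max}}. \tag{B2}$$

On dense networks $S_0=O(1)$ and $v_{\max}=O(N^{-1/2})$. So $S$ is at least of order $\sqrt N$, which is the second part of Eq. (33).

## Appendix C: Discs for Different Frequency Distributions

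In case (i) we use $\chi(s)=\frac12\int_0^\infty e^{-(s+D)t}\hat g(t)\,dt$. Since $\hat g\ge0$, it gives $|\chi(i\Omega)|\le\chi(0)$. We take $a_+=a_-=\chi(0)$. Then $a_-w_-\le a_+w_+=\varkappa/\varkappa_c$, and Eq. (21) holds.

A symmetric unimodal $g$ is a mixture of uniform distributions on intervals $[-\omega_0,\omega_0]$, including the point mass at zero as the limit $\omega_0\to0$. For each of them,

$$\operatorname{Re}\chi(i\Omega)=\frac1{4\omega_0}\left[\arctan\frac{\omega_0+\Omega}D+\arctan\frac{\omega_0-\Omega}D\right]$$

is positive and largest at $\Omega=0$. Hence $0\le\operatorname{Re}\chi(i\Omega)\le\chi(0)$. Also $|\chi|\le1/(2D)$, so on the imaginary axis

$$|\chi-q|^2-\varrho^2=|\chi|^2-a_+\operatorname{Re}\chi-a_-(a_+-\operatorname{Re}\chi)\le\frac1{4D^2}-a_-[a_+-\chi(0)]. \tag{C1}$$

In case (ii) we take $a_+=\chi(0)/(1-\varepsilon)$ and $a_-=1/(4D^2\varepsilon a_+)$. The right-hand side of Eq. (C1) then vanishes, which gives Eq. (19). The bound $\varkappa\le(1-2\varepsilon)\varkappa_c$ implies $a_+w_+\le1-\varepsilon$, and the condition on $\Lambda_-$ implies $a_-w_-\le a_+w_+$. This gives Eq. (21).

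For any $a_+>\chi(0)$, Eq. (C1) shows that Eq. (20) holds for all large $a_-$. We square Eq. (20), divide by $a_-$, and let first $a_-\to\infty$ and then $a_+\to\chi(0)$. For every symmetric unimodal $g$ and every field $u$, this leaves

$$\operatorname{Re}\int_0^T\bar u\,m[u]\,dt\le\chi(0)\|u\|_T^2. \tag{C2}$$

## References

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] A. T. Winfree, J. Theor. Biol. **16**, 15 (1967).

[3] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[4] H. Sakaguchi, Prog. Theor. Phys. **79**, 39 (1988).

[5] S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. **63**, 613 (1991).

[6] B. Sonnenschein and L. Schimansky-Geier, Phys. Rev. E **85**, 051116 (2012); arXiv:1112.5503.

[7] T. Ichinomiya, Phys. Rev. E **70**, 026116 (2004).

[8] J. G. Restrepo, E. Ott, and B. R. Hunt, Phys. Rev. E **71**, 036151 (2005).

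[9] H. Chiba and G. S. Medvedev, Discrete Contin. Dyn. Syst. **39**, 131 (2019); arXiv:1612.06493.

[10] M. A. Gkogkas, B. Jüttner, C. Kuehn, and E. A. Martens, Chaos **32**, 113120 (2022); arXiv:2203.16839.

[11] G. Giacomin, K. Pakdaman, and X. Pellegrin, Nonlinearity **25**, 1247 (2012).

[12] S. Banerjee, arXiv:2610.08755 (2026).

[13] F. Coppini, Ann. Appl. Probab. **32**, 360 (2022); arXiv:1908.01520.

[14] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[15] H. Dietert, J. Math. Pures Appl. **105**, 451 (2016); arXiv:1411.3752.

[16] E. Luçon and C. Poquet, Ann. Inst. H. Poincaré Probab. Statist. **53**, 1196 (2017); arXiv:1505.00497.

[17] D. Lacker, L. C. Yeung, and F. Zhou, arXiv:2409.08882 (2024).

[18] P.-E. Jabin and Z. Wang, Invent. Math. **214**, 523 (2018).

[19] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[20] F. B. Weissler, J. Funct. Anal. **37**, 218 (1980).

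[21] J. von Neumann, Math. Nachr. **4**, 258 (1951).

[22] G. Zames, IEEE Trans. Autom. Control **11**, 228 and 465 (1966).

[23] S. Delattre, G. Giacomin, and E. Luçon, J. Stat. Phys. **165**, 785 (2016).

[24] F. Chung and M. Radcliffe, Electron. J. Combin. **18**, P215 (2011).

[25] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).
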